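\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Transferring eigenfunction bounds to a concave boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ariturk's restriction and Kakeya-Nikodym estimates for Dirichlet eigenfunctions on a surface with strictly geodesically concave boundary.
Both are deduced from the corresponding estimates on a closed surface.
An integration by parts takes the place of the Melrose-Taylor parametrix.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian surface whose boundary is strictly geodesically concave.
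Thus a geodesic tangent to $\partial M$ stays in $M$ near the point of tangency, and the contact is of first order only.
Fix an orthonormal basis $e_j$ of $L^2(M)$ with $-\Delta_g e_j=\lambda_j^2e_j$, $\lambda_j>0$, and $e_j=0$ on $\partial M$.
Write $\Pi$ for the set of broken geodesics, or billiard trajectories, of length one.
Our main purpose is to give a simpler proof of the following theorem of Ariturk \cite{A}.

\begin{Theorem}
\label{threst}
Uniformly over $\gamma\in\Pi$,
\[
\|e_j\|_{L^p(\gamma)}\lesssim
\begin{cases}
\lambda_j^{1/4} & \text{if } 2\le p\le4\\
\lambda_j^{1/2-1/p} & \text{if } 4\le p\le\infty
\end{cases}
\]
\end{Theorem}

On closed surfaces this is due to Burq-G\'erard-Tzvetkov \cite{BGT}.
For general boundaries, Blair \cite{B1} proved restriction estimates with a loss.

The same method gives the other theorem of \cite{A}.
Let $\mathcal N_j(\gamma)$ consist of the points of $M$ at distance less than $\lambda_j^{-1/2}$ from $\gamma$.

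\begin{Theorem}
\label{thtube}
There is a $\Lambda$ such that for every $\eps>0$ and $\lambda_j\ge\Lambda$,
\[
\|e_j\|_{L^4(M)}^4\le \eps\lambda_j^{1/2}+C_\eps\lambda_j^{1/2}\sup_{\gamma\in\Pi}\|e_j\|_{L^2(\mathcal N_j(\gamma))}^2
\]
\end{Theorem}

On closed surfaces this is due to Sogge \cite{S2}.
The proofs in \cite{A} start from the Melrose-Taylor parametrix and split it into a main term and a diffractive term.
These are reduced to Fourier integral operators of type $(2/3,1/3)$, for which the arguments of \cite{BGT} and \cite{S2} are carried out again.
We will construct no parametrix, and we will use only the conclusions of \cite{BGT} and \cite{S2}, which \cite{A} also uses.

Embed $M$ in a closed Riemannian surface $M_0$ with Laplacian $\Delta_0$.
Call a function on $M_0$ a \emph{$\lambda$-cluster} if its spectrum with respect to $\sqrt{-\Delta_0}$ lies in an interval $[k,k+1]$ with $\lambda/2\le k\le2\lambda$.
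Both theorems will follow from the next one.

\begin{Theorem}
\label{thtrans}
Let $2<q<\infty$, let $\lambda=\lambda_j\ge2$, and let $\mu$ be a finite positive Borel measure on $M$.
Suppose that
\begin{align}
\label{hypa}
\|v\|_{L^q(\mu)}&\le A\|v\|_{L^2(M_0)} &&\text{for $\lambda$-clusters } v\\
\label{hypb}
\|v\|_{L^q(\mu)}&\le A\big(\lambda^{1/2}\|v\|_{L^2(M_0)}+\lambda^{-1/2}\|\nabla v\|_{L^2(M_0)}\big) &&\text{for } v\in C^\infty(M_0)
\end{align}
Then $\|e_j\|_{L^q(\mu)}\le CA$, where $C$ depends only on $M$, $M_0$, and $q$.
\end{Theorem}

The hypotheses concern only functions on $M_0$, and in practice \eqref{hypb} is a rescaled Sobolev inequality.
To prove the theorem we extend $e_j$ by zero, so that its normal derivative becomes a source term.
Where the waves are close to tangential, we use arc length along the boundary as the time variable in Duhamel's formula.
A weighted bound on the normal derivative shows that the resulting Cauchy data have bounded quadratic variation, and this is enough when $q>2$.

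The ingredients have the following sources.
Trace estimates with weights of order $\pm1/4$ at the glancing set go back to Tataru \cite{T}, and Galkowski \cite{G} studied them for eigenfunctions on interior hypersurfaces.
We claim no novelty for the version we need, Lemma \ref{Ltrace}, but we prove it in full.
The proof uses an identity of Rellich-Morawetz type; compare Hassell-Tao \cite{HT}.
The summation argument is that of Christ-Kiselev \cite{CK}, in the form for paths of bounded quadratic variation used by Koch-Tataru \cite{KT}.
Smith-Sogge \cite{SS} combined the Christ-Kiselev lemma with local energy bounds in obstacle problems.
Blair \cite{B2} avoided the Melrose-Taylor parametrix in a different way, obtaining Strichartz and square function estimates at a concave boundary from localized energy estimates and wave packets.

\section{Reductions}

In this section we reduce Theorem \ref{thtrans} to three lemmas.
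First we claim that
\begin{equation}
\label{quasi}
\|v\|_{L^q(\mu)}\lesssim A\big(\|v\|_{L^2}+\lambda^{-1}\|(\Delta_0+\lambda^2)v\|_{L^2}\big)\qquad\text{for } v\in C^\infty(M_0)
\end{equation}
Write $v=v_*+\sum v_k$, where the $v_k$ are $\lambda$-clusters with spectra in consecutive intervals $[k,k+1)$ which cover $[\lambda/2,2\lambda]$, and $v_*$ carries the rest of the spectrum.
By the spectral theorem, the bracket in \eqref{quasi} controls both
\[
\Big(\sum(1+|k-\lambda|)^2\|v_k\|_{L^2}^2\Big)^{1/2}\qquad\text{and}\qquad\lambda\|v_*\|_{L^2}+\|\nabla v_*\|_{L^2}
\]
The first of these controls $\sum\|v_k\|_{L^2}$.
So \eqref{quasi} follows by applying \eqref{hypa} to each $v_k$ and \eqref{hypb} to $v_*$.

Applied to a cutoff of $e_j$, inequality \eqref{quasi} handles the part of $\mu$ at a fixed distance from $\partial M$.
Near a boundary component we use normal coordinates $(s,y)$, with $s$ the arc length on $\partial M$, with $M$ given by $y\ge0$, and with
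\[
g=dy^2+a(s,y)^{-1}ds^2,\qquad a=1-y\,b(s,y)
\]
Along a unit speed geodesic, $\ddot y=-\partial_ya/2a$ wherever $\dot y=0$.
So concavity says that $b(s,0)>0$.
Fix a small $\ell\in(0,1)$ such that $b>0$ and $\partial_ya<0$ for $|y|\le\ell$.
After cutting off $b$ outside this strip, we may take $a$ and $b$ to be smooth on $\R^2$ and periodic in $s$, with bounded derivatives and with $|a-1|\le1/20$.
By compactness, we may assume that $\mu$ is supported where $|s|,|y|\le\ell/2$.
Fix $\psi\in C_0^\infty((-\ell,\ell)^2)$ equal to one on that square.

Put $h=\lambda^{-1}$, $\xi=-ih\partial_s$, and $\eta=-ih\partial_y$.
Functions of $\xi$ and $\eta$ are Fourier multipliers, which we identify with their symbols.
Define
\[
L=1-\xi a\xi-\eta^2,\qquad N(v)=\|v\|_{H_h^2}+h^{-1}\|Lv\|_{L^2}
\]
Here $\|v\|_{H^n_h}=\sum_{|\alpha|\le n}\|(h\partial)^\alpha v\|_{L^2}$, and the norms are taken over the domain of $v$.
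The unmarked symbols $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ will refer to $L^2$ in one variable.

On the support of $\psi$, the operator $L$ differs from $h^2\Delta_0+1$ by $h^2$ times a fixed first order operator.
So \eqref{quasi} and \eqref{hypb}, applied to $\psi v$, give after mollification
\begin{align}
\label{free}
\|v\|_{L^q(\mu)}&\lesssim A\,N(v) &&\text{for } v\in H^2(\R^2)\\
\label{sob}
\|v\|_{L^q(\mu)}&\lesssim Ah^{-1/2}\|v\|_{H^1_h} &&\text{for continuous } v\in H^1(\R^2)
\end{align}
We will also use a standard commutator bound.
If $k\in C_0^\infty(\R^n)$ and $c$ has bounded derivatives, then for all $\alpha$ and $\alpha'$,
\begin{equation}
\label{comm}
\big\|(h\partial)^\alpha\,[k(-ih\partial),c]\,(h\partial)^{\alpha'}\big\|_{L^2\to L^2}\lesssim h
\end{equation}
This follows from Schur's test, as the commutator has kernel $h^{-n}\check k\big(\frac{x-x'}h\big)(c(x')-c(x))$.

The first lemma is where concavity enters.
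It involves the weight
\[
w=|1-\xi^2|+h^{2/3}
\]

\begin{Lemma}
\label{Ltrace}
If $v$ is smooth on $\{y\ge0\}$, has compact support in $\{y<\ell\}$, and vanishes at $y=0$, then
\begin{equation}
\label{trD}
\|w^{-1/4}h\partial_yv(\cdot,0)\|\lesssim N(v)
\end{equation}
If $v\in H^2(\R^2)$, then
\begin{equation}
\label{trF}
\|w^{1/4}v(\cdot,0)\|\lesssim N(v)
\end{equation}
\end{Lemma}

The second lemma distributes the norm in \eqref{trD} along the boundary.

\begin{Lemma}
\label{Lint}
If $f\in L^2(\R)$ has frequencies in $|\xi|\le2$, then there is a function $\rho\ge0$ with $\int\rho\lesssim\|w^{-1/4}f\|^2$ such that for every interval $I$,
\[
\|w^{-1/4}(1_If)\|^2\le\int_I\rho
\]
\end{Lemma}

The third lemma extends \eqref{free} to equations with a source.

\begin{Lemma}
\label{Lduh}
Let $(t,z)$ stand for either $(s,y)$ or $(y,s)$, and let $\zeta=-ih\partial_z$.
Let $v$ and $G$ be Schwartz functions on $\R^2$ with frequencies in $|\zeta|\le4/5$, and let $Lv=h(F+G)$.
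Suppose that $\rho\ge0$ satisfies
\begin{equation}
\label{source}
\Big|\int_I\ip{G(t)}{\varphi(t)}\,dt\Big|^2\lesssim N(\varphi)^2\int_I\rho
\end{equation}
for all intervals $I$ and all $\varphi\in H^2(\R^2)$, and that
\[
\|v\|_{H^1_h}+\int_{-1}^1\big(\|F(t)\|+\rho(t)\big)\,dt\lesssim1
\]
Then $\|v\|_{L^q(\mu)}\lesssim A$.
\end{Lemma}

Granting these lemmas, we can prove Theorem \ref{thtrans}.

\begin{proof}[Proof of Theorem \ref{thtrans}]
Let $u=\psi e_j$ and $f=h\partial_yu(\cdot,0)$.
Elliptic regularity gives $N(u)\lesssim1$ on the half plane, so by \eqref{trD},
\begin{equation}
\label{fbound}
\|w^{-1/4}f\|\lesssim1
\end{equation}
Extend $u$ by zero to $\R^2$.
Because of the Dirichlet condition, the extension is continuous, and with $\delta$ the Dirac mass at $y=0$,
\[
Lu=h(F+f\otimes\delta),\qquad\|u\|_{H^1_h}+\|F\|_{L^2}\lesssim1
\]

Take a real $\beta\in C_0^\infty(-\frac45,\frac45)$ which equals one on $[-\frac34,\frac34]$, and set
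\[
\chi_1=\beta(\xi)\beta(\eta/2),\qquad\chi_2=\big(\beta(\xi/2)-\beta(\xi)\big)\beta(\eta),\qquad\chi_0=1-\chi_1-\chi_2
\]
Let $u_i=\chi_iu$.
The functions $u_1$ and $u_2$ are Schwartz, and \eqref{comm} gives
\begin{equation}
\label{pieces}
Lu_i=h\big(F_i+\chi_i(f\otimes\delta)\big),\qquad\|u_i\|_{H^1_h}+\|F_i\|_{L^2}\lesssim1
\end{equation}
We show that $\|u_i\|_{L^q(\mu)}\lesssim A$ for each $i$.

The term $u_0$ is elliptic.
On the disc $\xi^2+\eta^2\le9/8$ we have $\chi_0=(1-\beta(\xi))(1-\beta(\eta))=0$.
Since $a\ge19/20>8/9$, it follows that $\|u_0\|_{H^1_h}^2\lesssim|\int Lu_0\,\overline{u_0}|$.
Any $\varphi\in H^1(\R^2)$ satisfies
\[
\|w^{1/4}\varphi(\cdot,0)\|^2\le2\|w^{1/2}\varphi\|_{L^2}\|\partial_y\varphi\|_{L^2}\lesssim h^{-1}\|\varphi\|_{H^1_h}^2
\]
Pair \eqref{pieces} with $u_0$, and use this for $\varphi=\chi_0u_0$ together with \eqref{fbound}.
The result is $\|u_0\|_{H^1_h}\lesssim h^{1/2}$, so \eqref{sob} gives the claim.

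The term $u_1$ is transversal.
Its source $\chi_1(f\otimes\delta)$ is the product of $\beta(\xi)f$, which is bounded in $L^2(ds)$ by \eqref{fbound}, and $\beta(\eta/2)\delta$, which is bounded in $L^1(dy)$.
So Lemma \ref{Lduh} applies with $t=y$ and $G=0$.

The term $u_2$ contains the glancing directions.
Take $t=s$ and
\[
G=\chi_2(f\otimes\delta)=f_2\otimes\beta(\eta)\delta,\qquad f_2=\big(\beta(\xi/2)-\beta(\xi)\big)f
\]
Let $\rho$ be given by Lemma \ref{Lint} for $f_2$.
Then $\int\rho\lesssim1$ by \eqref{fbound}, and by \eqref{trF},
\[
\Big|\int_I\ip{G(s)}{\varphi(s)}\,ds\Big|^2=\big|\ip{1_If_2}{(\beta(\eta)\varphi)(\cdot,0)}\big|^2\lesssim N(\beta(\eta)\varphi)^2\int_I\rho
\]
Since $N(\beta(\eta)\varphi)\lesssim N(\varphi)$ by \eqref{comm}, Lemma \ref{Lduh} applies again.
\end{proof}

\section{Proof of Lemma 2.1}

We treat the two estimates together.
In \eqref{trF}, a cutoff and a density argument let us assume that $v$ is smooth with compact support in $\{|y|<\ell\}$.
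In both cases normalize $N(v)=1$, regard $v$ as a function of $y$ with values in $L^2(ds)$, and denote $y$-derivatives by primes.
With $F=Lv$,
\begin{equation}
\label{ode}
h^2v''+Qv=F,\qquad Q=E+yB,\qquad E=1-\xi^2,\qquad B=\xi b\xi
\end{equation}
Fix $\kappa\in(0,1]$ with $b>10\kappa$ on $|y|\le\ell$, and write $b=10\kappa+c^2$ there, with $c$ smooth and positive.
Define
\[
r=(y^2+h^{4/3})^{1/2},\qquad\Phi=(w+\kappa r)^{-1/2},\qquad m=\Phi+2y\Phi'
\]
The reason for this choice is that
\begin{equation}
\label{mpos}
m=(w+\kappa h^{4/3}r^{-1})\Phi^3,\qquad\text{so that}\qquad w\Phi^3\le m\le\Phi
\end{equation}

We record some bounds for $|y|\le\ell$.
Since $w\ge h^{2/3}$ and $|\xi|\le1+w^{1/2}$,
\begin{equation}
\label{size}
|\xi|\Phi\le1+\Phi\lesssim r^{-1/2},\qquad|E|\Phi^2\le1,\qquad h|\Phi'|\le1
\end{equation}
From $|r'|\le1$, $|r''|\le h^{-2/3}$, and $|r'''|\le3h^{-4/3}$ we get $|\Phi'|\le\frac12\kappa\Phi^3$ and $|\Phi'''|\le6\kappa h^{-4/3}\Phi^3$.
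Hence
\begin{equation}
\label{small}
|2\Phi'E|+\tfrac12h^2|\Phi'''|\le4\kappa m
\end{equation}
For a Lipschitz function $k$ we have $[k(\xi),e^{i\nu s}]=e^{i\nu s}\big(k(\xi+h\nu)-k(\xi)\big)$.
By Fourier series, the commutator of $k(\xi)$ with a smooth periodic function therefore has norm $O(h\operatorname{Lip}k)$.
As functions of $\xi$, the symbols $\Phi^{-1}$, $m$, and $w^{-1/4}$ have Lipschitz constants $O(r^{-1/2})$, $O(r^{-3/2})$, and $O(h^{-5/6})$.
Since $r\ge h^{2/3}$, this gives
\begin{equation}
\label{lip}
\|[b,\Phi^{-1}]\|\lesssim hr^{-1/2},\qquad\|[m,c]\|\lesssim1,\qquad\|[w^{-1/4},b]\|\lesssim1
\end{equation}

All error terms will be controlled by
\[
R(y)=\|(1+\xi^2)v\|+\|hv'\|+\|h\Phi v'\|+h^{-1}\|F\|
\]
We claim that $\int R^2\,dy\lesssim1$.
Only the third term needs an argument.
Pair \eqref{ode} with $\Phi^2v$ and integrate by parts.
There is no boundary term in either case, so
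\[
\int\|h\Phi v'\|^2dy=\Re\int\Big(\ip{\Phi^2Ev}{v}+\ip{b\xi v}{y\Phi^2\xi v}-\ip{F}{\Phi^2v}-2\ip{h\Phi v'}{h\Phi'v}\Big)dy
\]
By \eqref{size}, the right side is $\lesssim1+(\int\|h\Phi v'\|^2dy)^{1/2}$, which proves the claim.

Now introduce the energy
\[
\mathcal E(y)=h^2\ip{\Phi v'}{v'}+\Re\ip{\Phi Qv}{v}-h^2\Re\ip{\Phi'v'}{v}+\tfrac12h^2\ip{\Phi''v}{v}
\]
Differentiate it and replace $h^2v''$ by $F-Qv$.
The terms $\ip{\Phi'v'}{v'}$ and $\Re\ip{\Phi''v'}{v}$ cancel.
Since $2\Phi'Q+\Phi Q'=mB+2\Phi'E+y\Phi B'$, what remains is
\begin{multline}
\label{identity}
\mathcal E'=\Re\ip{(mB+2\Phi'E+\tfrac12h^2\Phi''')v}{v}\\
+\Re\Big(\ip{y\Phi B'v}{v}+\ip{F}{2\Phi v'-\Phi'v}+\ip{[\Phi,Q]v'}{v}\Big)
\end{multline}
The second line is $O(R^2)$.
For its first two terms this follows from \eqref{size}.
For the third, write $[\Phi,Q]=y\,\xi\Phi\,[b,\Phi^{-1}]\,\Phi\xi$ and use \eqref{size} and \eqref{lip} to get
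\[
|\ip{[\Phi,Q]v'}{v}|\lesssim|y|r^{-1/2}\,\|h\xi\Phi v'\|\,\|\xi\Phi v\|\lesssim\big(\|hv'\|+\|h\Phi v'\|\big)\|v\|
\]
In the first line, $mb=10\kappa m+cmc+[m,c]c$, and $cmc$ is a positive operator.
By \eqref{small} and \eqref{lip}, that line is at least $\kappa\ip{(10\xi^2-4)mv}{v}-CR^2$.
Now $10\xi^2-4\ge1$ where $\xi^2\ge1/2$, and $m$ is bounded elsewhere.
Therefore
\[
\mathcal E'\ge\kappa\|m^{1/2}v\|^2-CR^2
\]
Integrating over $y\ge0$ gives $\mathcal E(0)\le C$.
When $v$ is defined on the whole plane, integrating over all $y$ also gives
\begin{equation}
\label{local}
\int\|m^{1/2}v\|^2\,dy\lesssim1
\end{equation}

At $y=0$ we have $Q=E$, $\Phi'=0$, and $\frac12h^2\Phi''=-\frac14\kappa h^{4/3}\Phi^3\ge-\frac14h^{2/3}\Phi$.
So
\begin{equation}
\label{atzero}
\ip{\Phi hv'}{hv'}+\ip{\Phi(E-\tfrac14h^{2/3})v}{v}\le C\qquad\text{at } y=0
\end{equation}
There $\Phi$ is comparable to $w^{-1/2}$.
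If $v(0)=0$, this proves \eqref{trD}.

For \eqref{trF}, let $P$ be the projection onto the frequencies where $E\le h^{2/3}$.
The symbol $E-\frac14h^{2/3}$ is at least $-w$ at those frequencies, and at least $\frac38w$ at the others.
By \eqref{atzero}, it is enough to show that $\|w^{1/4}Pv(0)\|\lesssim1$.
Rewrite \eqref{ode} as
\[
wv-h^2v''=W,\qquad W=(w+E)v+yBv-F
\]
The operator on the left has Green's function $(2h)^{-1}w^{-1/2}e^{-|y|\sqrt w/h}$, and $\sqrt w/h\ge h^{-2/3}$.
Writing $\sigma=h^{-2/3}|y|$, we obtain
\[
\|w^{1/4}Pv(0)\|\le h^{-1}\int e^{-\sigma}\|w^{-1/4}PW\|\,dy
\]
On the range of $P$ we have $0\le w+E\le3h^{2/3}$.
Next, $B=b\xi^2-ih(\partial_sb)\xi$ and $w^{-1/4}\xi^2\lesssim w^{-1/4}+\xi^2$, so \eqref{lip} gives $\|w^{-1/4}Bv\|\lesssim\|w^{-1/4}v\|+R$.
Finally $w+\kappa r\le(2+\sigma)w$, so \eqref{mpos} gives $w^{-1/4}\lesssim(1+\sigma)m^{1/2}$.
Together these yield
\[
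\|w^{-1/4}PW\|\lesssim h^{2/3}(1+\sigma)^2\big(\|m^{1/2}v\|+R\big)
\]
The norm of $(1+\sigma)^2e^{-\sigma}$ in $L^2(dy)$ is $Ch^{1/3}$.
By the Cauchy-Schwarz inequality and \eqref{local}, we conclude that $\|w^{1/4}Pv(0)\|\lesssim h^{-1}h^{2/3}h^{1/3}=1$.
This proves Lemma \ref{Ltrace}.

\section{End of Proof of Theorem 1.3}

Lemmas \ref{Lint} and \ref{Lduh} are still to be proved.
For the first, we use the classical fact that multiplication by the indicator of a half line is bounded on $H^{1/4}(\R)$; see Strichartz \cite{St}.
By translation invariance, indicators of intervals are then uniformly bounded multipliers.

\begin{proof}[Proof of Lemma \ref{Lint}]
Let $w_\pm=|\xi\mp1|+h^{2/3}$.
Then $w^{-1/2}\le w_+^{-1/2}+w_-^{-1/2}$ everywhere, and $w\le3w_\pm$ for $|\xi|\le2$.
So it suffices to prove the lemma with $w_\pm$ in place of $w$, for all $f\in L^2(\R)$.
A modulation and a dilation turn $\|w_\pm^{-1/4}f\|$ into a multiple of a fixed norm on $H^{-1/4}(\R)$, and they take intervals to intervals.
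We may therefore work in $H^{-1/4}(\R)$.

Give $H^{1/4}(\R)$ the inner product
\[
(k,\varphi)=\int k\overline\varphi\,ds+\iint\frac{(k(s)-k(s'))\,\overline{(\varphi(s)-\varphi(s'))}}{|s-s'|^{3/2}}\,ds\,ds'
\]
Choose $k$ with $\ip f\varphi=(k,\varphi)$ for all $\varphi$, and set
\[
\rho(s)=|k(s)|^2+\int\frac{|k(s)-k(s')|^2}{|s-s'|^{3/2}}\,ds'
\]
Then $\int\rho=(k,k)\lesssim\|f\|_{H^{-1/4}}^2$.
In $(k,1_I\varphi)$, the double integral involves only pairs with $s\in I$ or $s'\in I$.
So
\[
|\ip{1_If}{\varphi}|^2=|(k,1_I\varphi)|^2\le2\,(1_I\varphi,1_I\varphi)\int_I\rho\lesssim(\varphi,\varphi)\int_I\rho
\]
Thus a constant multiple of $\rho$ has the required properties.
\end{proof}

We turn to Lemma \ref{Lduh}.
Write $L=h\partial_t\,a_1\,h\partial_t+1-\zeta a_2\zeta$, where one of $a_1,a_2$ is $a$ and the other is $1$.
We replace $L$ by an ordinary differential operator whose coefficients are bounded operators on $L^2(dz)$.
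Set
\[
Z=\zeta\,1_{\{|\zeta|\le9/10\}},\qquad V(t)=1-Za_2Z,\qquad\tilde L=h\partial_t\,a_1\,h\partial_t+V
\]
Note that $V\ge1/10$.
Let $\Theta=\theta(\zeta)$, where $\theta\in C_0^\infty(-\frac9{10},\frac9{10})$ is real and equals one on $[-\frac45,\frac45]$.
Then $\Theta v=v$ and $\Theta G=G$.
We have
\[
(L-\tilde L)\Theta=(Z-\zeta)[a_2,\zeta\Theta],\qquad[\tilde L,\Theta]=h\partial_t\,[a_1,\Theta]\,h\partial_t-Z[a_2,\Theta]Z
\]
So \eqref{comm} gives, at each time $t$,
\begin{equation}
\label{trunc}
\|(L-\tilde L)\Theta\varphi\|\lesssim h\|\varphi\|,\qquad\|[\tilde L,\Theta]\varphi\|\lesssim h\sum_{n\le2}\|(h\partial_t)^n\varphi\|
\end{equation}
In particular $\tilde Lv=h(\tilde F+G)$ with $\int_{-1}^1\|\tilde F\|\,dt\lesssim1$.

Primes now denote $t$-derivatives.
The vector $X=(v,a_1hv')$ in $\mathcal H=L^2(dz)\oplus L^2(dz)$ solves
\[
X'=h^{-1}JKX+(0,\tilde F+G),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
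K=\begin{pmatrix}V&0\\0&a_1^{-1}\end{pmatrix}
\]
Let $U(t)$ solve $U'=h^{-1}JKU$ with $U(0)=1$.
Since $J^*=J^{-1}=-J$,
\[
(U^*KU)'=U^*K'U,\qquad U^*JU=J
\]
The operator $K$ is positive, and $K$, $K^{-1}$, $K'$ are bounded uniformly in $h$.
By Gronwall's inequality, so are $U(t)$ and $U(t)^{-1}$ for $|t|\le2$.

For $X_0\in\mathcal H$, let $S(t)X_0$ be the first component of $U(t)X_0$.
It is annihilated by $\tilde L$, and $\|(h\partial_t)^nS(t)X_0\|\lesssim\|X_0\|$ for $n\le2$ and $|t|\le2$.
Fix $\psi_0\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$, and define a function on $\R^2$ by
\[
TX_0=\psi_0(t)\,\Theta S(t)X_0
\]
By \eqref{trunc} and \eqref{free},
\begin{equation}
\label{Tbound}
N(TX_0)\lesssim\|X_0\|,\qquad\|TX_0\|_{L^q(\mu)}\lesssim A\|X_0\|
\end{equation}

Put $Y(t)=U(t)^{-1}X(t)$.
Since $v=\Theta v$,
\begin{equation}
\label{rep}
v(t,z)=\big(TY(t)\big)(t,z)\qquad\text{for }|t|\le1
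\end{equation}
The relation $JU^{-1}=U^*J$ gives $JY'=U^*(\tilde F+G,0)$.
Since $G=\Theta G$, for $|t|\le1$ this means
\[
\ip{JY'(t)}{X_0}=\ip{\tilde F(t)}{S(t)X_0}+\ip{G(t)}{(TX_0)(t)}
\]
Integrate over $[t_1,t_2]\subset[-1,1]$, apply \eqref{source} and \eqref{Tbound}, and take the supremum over unit vectors $X_0$.
Because $\int_{-1}^1\|\tilde F\|\,dt\lesssim1$, we find that
\begin{equation}
\label{var}
\|Y(t_2)-Y(t_1)\|^2\lesssim\int_{t_1}^{t_2}\tilde\rho,\qquad\text{where}\quad\tilde\rho=1+\|\tilde F\|+\rho\quad\text{and}\quad\int_{-1}^1\tilde\rho\lesssim1
\end{equation}
Also $\int_{-1}^1\|Y\|^2dt\lesssim\|v\|_{H^1_h}^2\lesssim1$, so \eqref{var} implies $\|Y(-1)\|\lesssim1$.

\subsection*{Argument from Christ-Kiselev \cite{CK}}

For $n\ge0$, divide $[-1,1)$ into $2^n$ half-open intervals of equal $\tilde\rho\,dt$-measure.
These partitions are nested.
Let $Y_n(t)$ be the value of $Y$ at the left endpoint of the interval containing $t$, and let $v_n(t,z)=(TY_n(t))(t,z)$.
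For fixed $h$, the operator $T$ is continuous into $H^2(\R^2)$, and hence into the bounded continuous functions.
So $v_n\to v$ at every point of the support of $\mu$, by \eqref{rep} and \eqref{var}.

By \eqref{Tbound}, $\|v_0\|_{L^q(\mu)}\lesssim A$.
For $n\ge1$, on each interval of the $n$th partition, $Y_n-Y_{n-1}$ is a constant vector of norm $O(2^{-n/2})$.
Applying \eqref{Tbound} to each of these $2^n$ vectors gives
\[
\|v_n-v_{n-1}\|_{L^q(\mu)}\lesssim2^{n/q}\,2^{-n/2}A
\]
This is summable because $q>2$, so Fatou's lemma gives $\|v\|_{L^q(\mu)}\lesssim A$.
Lemma \ref{Lduh} is proved, and with it Theorem \ref{thtrans}.

\section{Proof of Theorem 1.1}

We may assume $\lambda=\lambda_j\ge2$.
The theorem of Burq-G\'erard-Tzvetkov \cite[Theorem 1 and Remark 1.1]{BGT} says that $\lambda$-clusters satisfy
\begin{equation}
\label{bgt}
\|v\|_{L^4(\gamma)}\lesssim\lambda^{1/4}\|v\|_{L^2(M_0)}
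\end{equation}
uniformly over geodesics $\gamma$ in $M_0$ of length at most one.
They also satisfy the bounds of Sogge \cite{S1} and H\"ormander \cite{H},
\begin{equation}
\label{sogge}
\|v\|_{L^4(M_0)}\lesssim\lambda^{1/8}\|v\|_{L^2(M_0)},\qquad\|v\|_{L^\infty(M_0)}\lesssim\lambda^{1/2}\|v\|_{L^2(M_0)}
\end{equation}

Along a geodesic, $y$ has no local maximum in the collar $|y|\le\ell$, because $\ddot y>0$ there whenever $\dot y=0$.
So a geodesic segment in $M$ with both ends on $\partial M$ must leave the collar, and has length at least $2\ell$.
Each $\gamma\in\Pi$ therefore consists of a bounded number of geodesic segments.

Let $\mu$ be arc length on one of them.
With $q=4$ and $A=C\lambda^{1/4}$, hypothesis \eqref{hypa} is \eqref{bgt}.
Hypothesis \eqref{hypb} is the trace inequality $\|v(\cdot,0)\|_{L^4(\R)}\lesssim\|v\|_{H^1(\R^2)}$, dilated by $\lambda$ and applied in local Fermi coordinates.
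So Theorem \ref{thtrans} gives the case $p=4$, and the cases $2\le p<4$ follow since $\gamma$ has length one.

Next let $\mu$ be area measure on the part of $M$ in the ball $D$ of radius $\lambda^{-1}$ about a point $x\in M$.
With $q=4$ and $A=C$, hypothesis \eqref{hypa} follows from the second bound in \eqref{sogge}.
Hypothesis \eqref{hypb} follows from the Gagliardo-Nirenberg inequality
\begin{equation}
\label{gn}
\|v\|_{L^4(M_0)}\lesssim\lambda^{1/2}\|v\|_{L^2(M_0)}+\lambda^{-1/2}\|\nabla v\|_{L^2(M_0)}
\end{equation}
Thus $\|e_j\|_{L^4(D\cap M)}\lesssim1$.
Extended by zero, $|e_j|$ is a weak subsolution of $\Delta_0+\lambda^2$.
The local maximum principle \cite[Theorem 8.17]{GT} then gives $|e_j(x)|\lesssim\lambda^{1/2}\|e_j\|_{L^4(D\cap M)}\lesssim\lambda^{1/2}$.
This is the case $p=\infty$, and interpolating with $p=4$ finishes the proof.

\section{Proof of Theorem 1.2}

Let $\lambda=\lambda_j$ be large, extend $e_j$ by zero to $M_0$, and put
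\[
\mathcal K=\sup_{\gamma\in\Pi}\|e_j\|_{L^2(\mathcal N_j(\gamma))}
\]
By a tube we mean the $2\lambda^{-1/2}$-neighborhood $\mathcal T$ of a unit geodesic in $M_0$.
Sogge \cite[Section 2]{S2} proved that for every $\eps>0$ there is a $C_\eps\ge1$ such that
\begin{equation}
\label{kn}
\int_{M_0}|v|^2|f|^2\,dx\le\Big(\eps\lambda^{1/4}\|f\|_{L^4}^2+C_\eps\lambda^{1/2}\sup_{\mathcal T}\|f\|_{L^2(\mathcal T)}^2\Big)\|v\|_{L^2}^2
\end{equation}
for all $\lambda$-clusters $v$ and all $f\in L^4(M_0)$.
His estimate is for operators $\chi(\sqrt{-\Delta_0}-k)$ with $\chi(0)=1$, and the inequality to which he reduces it allows an arbitrary weight $f$; see also \cite[Theorem 2.3]{A}.
It gives \eqref{kn} because a cluster is a sum of boundedly many functions $\chi(\sqrt{-\Delta_0}-k)v_k$ with $\|v_k\|_{L^2}\le2\|v\|_{L^2}$.
We have absorbed a remainder $C\|f\|_{L^2}^2\|v\|_{L^2}^2$, using the fact that $O(\lambda^{1/2})$ tubes cover $M_0$.

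We claim that $\|e_j\|_{L^2(\mathcal T)}\lesssim\mathcal K$ for every tube.
Let $d=\lambda^{-1/2}$, and let $\gamma_0$ be the core of $\mathcal T$.
Each $x\in\mathcal T\cap M$ is within $d/2$ of a point $x'$ whose $d/4$-ball lies in $M$.
The point $x'$ is on a unit geodesic whose initial vector is within $Cd$ of that of $\gamma_0$.
Choose a $c_0d$-net among these initial vectors, with $c_0$ small.
This gives a bounded number of unit geodesics, independent of $x$, one of which meets the ball about $x'$.
As in Section 5, each of them intersects $M$ in a bounded number of segments, and each segment is part of some $\gamma\in\Pi$.
So boundedly many sets $\mathcal N_j(\gamma)$ cover $\mathcal T\cap M$, which proves the claim.
Covering $M_0$ by tubes, we also see that $\mathcal K\gtrsim\lambda^{-1/4}$.

Theorem \ref{thtrans} for area measure, with \eqref{sogge} and \eqref{gn}, recovers Grieser's bound $\|e_j\|_{L^4(M)}\lesssim\lambda^{1/8}$ from \cite{Gr}.
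Now take $q=3$ and $d\mu=|e_j|\,dx$.
For a $\lambda$-cluster $v$ of norm one, \eqref{sogge} and \eqref{kn} give
\[
\int|v|^3\,d\mu\le\|v\|_{L^4}^2\Big(\int|v|^2|e_j|^2\,dx\Big)^{1/2}\lesssim\lambda^{1/2}(\eps+C_\eps\mathcal K^2)^{1/2}
\]
So \eqref{hypa} holds with $A^3$ a constant multiple of the right side.
For any smooth $v$,
\[
\int|v|^3\,d\mu\le\|e_j\|_{L^4}\|v\|_{L^4}^3\lesssim\lambda^{1/8}\|v\|_{L^4}^3\lesssim\lambda^{1/2}\mathcal K\,\|v\|_{L^4}^3
\]
So \eqref{hypb} holds as well, by \eqref{gn}.
Theorem \ref{thtrans} now yields
\[
\|e_j\|_{L^4(M)}^4=\|e_j\|_{L^3(\mu)}^3\lesssim\lambda^{1/2}(\eps+C_\eps\mathcal K^2)^{1/2}\le\lambda^{1/2}\big(\eps^{1/2}+\eps^{-1/2}C_\eps\mathcal K^2\big)
\]
The implicit constant does not depend on $\eps$, so Theorem \ref{thtube} follows after renaming $\eps$.

\end{document}
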